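\documentclass{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate,stmaryrd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\length}{length}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

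\title{Bushnell-Reiner zeta functions of non-projective modules in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lynch's proliferation formula computes the Bushnell-Reiner zeta function of a projective module over a ring with a suitable invertible ideal. We remove the projectivity hypothesis over a class of two-dimensional rings that includes Rump's regular semiperfect rings and complete Cohen-Macaulay orders of global dimension two. No invertible ideal is needed. We show that the zeta function of any finite colength submodule of a projective module is a finite linear combination, with rational functions as coefficients, of rescaled zeta functions of projective modules. This is a two-dimensional analogue of Solomon's first conjecture. Over a local ring, it gives a finite sum of infinite products and a natural boundary. A second formula, which is an infinite sum, holds for every finitely presented module and shows that the first can fail in the presence of torsion.
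\end{abstract}

\section{Introduction}

In dimension one, zeta functions of lattices over orders are understood in two stages. Hey's formula evaluates them over maximal orders. Solomon's first conjecture \cite{Sol79}, proved by Bushnell and Reiner \cite{BR80}, then says that the zeta function of any lattice differs from Hey's product by a polynomial factor. Lynch recently made this factor explicit \cite{Lyn26}. In dimension two, the first stage goes back to Lustig \cite{Lus}. It has since been carried out for locally free sheaves on smooth surfaces \cite{Moz19} and over many noncommutative rings \cite{Lyn23,CL}. These results all concern projective modules. However, even a regular two-dimensional ring has many torsion-free modules that are not projective, starting with its radical. This paper supplies a second stage that deals with them.

Let $R$ be a ring with finitely many simple modules $S_i$, all finite and finitely presented. For a finite module $A$, let $z^{[A]}$ be the monomial in which the exponent of $z_i$ is the multiplicity of $S_i$ in $A$. The \textit{Bushnell-Reiner zeta function} \cite{BR87} of a finitely generated module $M$ is
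$$Z(M;z)=\sum_X z^{[M/X]},$$
where $X$ runs over the finite colength submodules of $M$. Putting $z_i=|S_i|^{-s}$ gives the \textit{Solomon zeta function} $\zeta(M;s)$ \cite{Sol77}. Lynch's \textit{proliferation formula} \cite[Theorem~3.5]{Lyn23} expresses $Z(P;z)$ through partial zeta functions over $R/I$. It requires that $P$ be projective, that $I$ be an invertible ideal in the Jacobson radical, and that the finite colength submodules of $P/IP$ be projective over $R/I$.

In Section \ref{sec_rings}, we describe the rings that we call \textit{regular of dimension two}. They include the rings of Lustig and Rump \cite{Rum} to which Lynch applies his formula, and they need not contain a suitable invertible ideal. By a \textit{lattice} we mean a finite colength submodule $M$ of a finitely generated projective module $P$. Over the orders of Example \ref{ex_orders}, these are all the finitely generated torsion-free modules. Our main result is the \textit{reduction formula} (Theorem \ref{thm_main}): for every lattice, there is a finite sum
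$$z^{[P/M]}Z(M;z)=Z(P;z)+\sum_k c_k(z)\,Z(P_k;q^{n_k}z).$$
Here the $c_k$ are rational functions, the $P_k$ are projective modules of smaller rank than $P$, and $q^{n_k}z$ is a rescaling of the variables. Thus the proliferation formula now computes the zeta function of every lattice over Rump's rings. In contrast with dimension one, a single term does not suffice (Example \ref{ex_local}).

We treat local rings in Section \ref{sec_local}. There a lattice of rank $r$ needs at most $r+1$ terms, each term is an infinite product, and we determine the possible denominators. It follows that $\zeta(M;s)$ has the natural boundary $\mathrm{Re}(s)=r$ when $r\ge1$. Lynch mentions that natural boundaries can occur in dimension two \cite[\S.~1]{Lyn23}.

In Section \ref{sec_all}, we allow any finitely presented module $M$. Theorem \ref{thm_all} writes $Z(M;z)$ as a sum over chains of submodules, as the proliferation formula does, but the chains now come from the Auslander transpose of $M$. For projective $M$, this specialises to an expression of the kind known for quiver varieties \cite{Hau,Moz06,BSV}, and we claim nothing new in that case. Example \ref{ex_torsion} uses the theorem to show that the reduction formula does not extend to all modules.

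Several of our tools are borrowed. M\"obius inversion on submodule posets is Solomon's method \cite{Sol77}, and is also used in \cite{Lyn23,Lyn26}. Twisting a product by the Euler form is standard for Hall algebras \cite{Rei}. Series that count all finite modules, as in Section \ref{sec_all}, are compared with submodule counts on curves in \cite{HJ}. The new steps are a triangular system of difference equations, indexed by the submodules of $P/M$ (Section \ref{sec_fe}), and the proof that this system can be diagonalised by a polynomial matrix (Section \ref{sec_red}). Half of the obstructions vanish because submodule counting itself provides a solution. Appendix \ref{app} reduces the other half to these by passing to the opposite ring.

Two limitations should be noted. The proliferation formula also applies to some rings that are not regular of dimension two, for instance when $R/I$ is semisimple, and we do not treat those. Also, we describe the denominators of the $c_k$ precisely only over local rings.

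\section{Regular rings of dimension two}\label{sec_rings}

Throughout, $R$ is a semiperfect ring with Jacobson radical $J$, and $R/J$ is finite. So a module has finite length if and only if it is finite. Modules are left modules unless we say otherwise, and $A^\vee=\Hom_\Z(A,\Q/\Z)$.

\begin{definition}\label{def_reg}
We say that $R$ is \textit{regular of dimension two} if the following conditions hold.
\begin{enumerate}[(a)]
\item Every simple left or right module $S$ has a resolution of length two by finitely generated projective modules, and $\Ext^i(S,R)$ is zero for $i=0,1$ and finite for $i=2$.
\item There is a finite module $F$, with every simple module as a composition factor, such that $\langle F,B\rangle=1$ for all finite $B$. Here
$$\langle A,B\rangle=\frac{|\Hom(A,B)|\,|\Ext^2(A,B)|}{|\Ext^1(A,B)|}.$$
\end{enumerate}
\end{definition}

We assume this from now on. By (a), $J$ is finitely generated on both sides. Hence a finitely generated module has finitely many submodules of each finite colength, and these are finitely generated \cite[\S.~2]{Lyn23}. Sums over submodules always run over those of finite colength, unless we say otherwise.

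The dual of a length two resolution of a finite module $A$ is a resolution of $\Ext^2(A,R)$. So $\Ext^2(-,R)$ is a duality between finite left and right modules, and $\nu A=\Ext^2(A,R)^\vee$ is an auto-equivalence of the category of finite modules. Moreover, $\Ext^i(A,B)\cong\Tor_{2-i}(\Ext^2(A,R),B)$, which gives
\begin{equation}\label{serre}
\Ext^i(A,B)^\vee\cong\Ext^{2-i}(B,\nu A).
\end{equation}

Let $\Gamma=\bigoplus_i\Z[S_i]$ be the Grothendieck group of finite modules, written additively and ordered coordinatewise. Write $\tp X=[X/JX]$, and write $\soc A$ for the class of the socle. Each $t\ge0$ is the top of a finitely generated projective module, unique up to isomorphism. Put $q_i=|\End S_i|$. For $t,d\in\Gamma$, let $q^t$ be the tuple $(q_i^{t_i})$ and let $q^{t\cdot d}=\prod_iq_i^{t_id_i}$. Tuples are multiplied coordinatewise. The functor $\nu$ permutes the simple modules and preserves the $q_i$. There is a linear map $\chi:\Gamma\to\Gamma$ such that
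$$q^{\chi\alpha\cdot\beta}=\langle\alpha,\beta\rangle=\langle\beta,\nu\alpha\rangle,$$
where the second equality is (\ref{serre}). It follows that $\Gamma_0=\ker\chi$ is $\nu$-stable, and is both the left and the right radical of $\langle-,-\rangle$. In particular, $R^{\mathrm{op}}$ is also regular of dimension two.

Let $\delta\in\Gamma_0$ be the sum of the $\nu$-orbit of $[F]$, and put $\rk t=\log q^{t\cdot\delta}$. We use only three properties of this linear function: it is positive on each $[S_i]$, it is $\nu$-invariant, and it vanishes on $\chi\Gamma$. The \textit{rank} of a projective module $P$ is $\rk P=\rk\tp P$.

\begin{lemma}\label{lem_top}
If $X$ is a finite colength submodule of a finitely generated projective module $P$, then
$$\tp X=\tp P+\nu\soc(P/X)-\chi[P/X].$$
\end{lemma}
\begin{proof}
Let $A=P/X$ and let $S$ be simple. Applying $\Hom(-,\nu S)$ to $0\to X\to P\to A\to0$ gives
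$$|\Hom(X,\nu S)|=|\Hom(P,\nu S)|\,|\Ext^2(A,\nu S)|\,\langle A,\nu S\rangle^{-1}.$$
By (\ref{serre}), $|\Ext^2(A,\nu S)|=|\Hom(S,A)|$.
\end{proof}

For a single variable $x$, let $(x;q)_n$ be $\prod_{k=0}^{n-1}(1-q^kx)$ if $n\ge0$ and $\prod_{k=n}^{-1}(1-q^kx)^{-1}$ if $n<0$. For a tuple $u=(u_i)$ and $t\in\Gamma$, put $(u;q)_t=\prod_i(u_i;q_i)_{t_i}$.

\begin{lemma}\label{lem_mob}
If $N$ is finitely generated and $A$ is finite, then
$$\sum_{Y\subseteq N}u^{[N/Y]}(u;q)_{\tp Y}=1\qquad\text{and}\qquad\sum_{A'\subseteq A}u^{[A']}(u;q)_{\soc(A/A')}=1.$$
\end{lemma}
\begin{proof}
The M\"obius function $\mu(Y',Y)$ of a submodule poset vanishes unless $Y/Y'$ is semisimple. If $Y/Y'$ is semisimple of class $d$, its value is $\prod_i(-1)^{d_i}q_i^{d_i(d_i-1)/2}$ \cite[\S.~5]{Rot}. So the $q$-binomial theorem \cite[\S.~3.3]{And} gives
$$(u;q)_{\tp Y}=\sum_{Y'\subseteq Y}\mu(Y',Y)u^{[Y/Y']},\qquad (u;q)_{\soc(A/A')}=\sum_{A''\supseteq A'}\mu(A',A'')u^{[A''/A']}.$$
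Both identities now follow from the defining property of $\mu$.
\end{proof}

\begin{example}\label{ex_rump}
Suppose that $I\subseteq J$ is an invertible ideal and that $J/I$ is invertible in $\bar R=R/I$. This holds for Rump's two-dimensional regular semiperfect rings \cite[\S.~5]{Lyn23}, and in particular for Lustig's rings. A simple module $S$ has a finitely generated projective resolution of length one over $\bar R$. Each term has a resolution $0\to I\otimes Q\to Q$ over $R$. So $S$ has a resolution of length two over $R$, and its class in $K_0(R)$ lies in the image of $1-\sigma$, where $\sigma=I\otimes-$. By change of rings, $\Ext_R^{i+1}(S,R)\cong\Ext^i_{\bar R}(S,I^{-1}/R)$ for all $i$. As $I^{-1}/R$ is finitely generated and projective over $\bar R$, and $J/I$ is invertible, this vanishes for $i\le0$ and is finite for $i=1$. The same argument applies on the right, so (a) holds. If $\sigma$ has order $n$ on $K_0(R)$, then $F=\bigoplus_{k=0}^{n-1}I^k\otimes R/J$ has class zero in $K_0(R)$. So (b) holds.
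\end{example}

\begin{example}\label{ex_orders}
Let $\mathfrak o$ be a complete two-dimensional regular local ring with finite residue field and maximal ideal $(a,b)$. Let $R$ be an $\mathfrak o$-algebra, free of finite rank, with global dimension two. Since $a,b$ is a central regular sequence that kills every simple module, Rees's lemma gives (a). The Koszul complex gives (b) with $F=R/(a,b)$. A finitely generated $R$-module $L$ that is free over $\mathfrak o$ is projective, since otherwise $L/(a,b)L$ would have projective dimension at least three. A finitely generated torsion-free module has finite colength in its double dual over $\mathfrak o$, which is free over $\mathfrak o$. So every such module is a lattice.
\end{example}

\section{Functional equation}\label{sec_fe}

Take tuples of variables $z=(z_i)$ and $u=(u_i)$, and put $v_i=u_i/z_i$. We work in the rings
$$\cA=\Q[z^{\pm1}][u]\ \subset\ \cO=\Q[u]\llbracket z\rrbracket[z^{-1}]\ \subset\ \hat\cO=\Q\llbracket z\rrbracket[z^{-1}]\llbracket u\rrbracket.$$
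Every $f\in\cO$ has two expansions with polynomial coefficients,
$$f=\sum_\alpha z^\alpha f_\alpha(v)=\sum_\alpha z^\alpha\tilde f_\alpha(u),$$
and in both of them $\alpha$ is bounded below. The first allows us to specialise $v$ to any constant. Juxtaposition denotes the ordinary product. All three rings also carry the associative product
$$z^\alpha u^d*z^\beta u^e=\langle\beta,\alpha+d\rangle^{-1}z^{\alpha+\beta}u^{d+e}.$$
Note that $f*u^e=fu^e$ and $v^d*f=v^df$. Regarding $f$ as a series in $z$ and $v$, we have
\begin{equation}\label{rightmult}
f(z,v)*z^\beta u^e=z^\beta u^ef(q^{-\chi\beta}z,v).
\end{equation}
The subring $\Q[\Gamma_0]$, spanned by the $z^\gamma$ with $\gamma\in\Gamma_0$, is central, and it acts by ordinary multiplication. Let $K$ be its field of fractions. A subscript $K$ denotes extension of scalars from $\Q[\Gamma_0]$ to $K$.

We have $z^\alpha*v^d=\langle d,\alpha\rangle\,v^d*z^\alpha$ and $z^\alpha*u^{\nu d}=\langle\alpha,\nu d\rangle\,u^{\nu d}*z^\alpha$, and the two scalars are equal. Therefore
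$$\theta(z^\alpha v^d)=u^{\nu d}*z^\alpha$$
defines an automorphism of $(\cA,*)$. It extends to $\hat\cO$ by continuity, and then $K$-linearly to $\hat\cO_K$. For $t\in\Gamma$, put
$$\ep_t=\sum_{d\ge0}\frac{q^{t\cdot d}u^d}{(q;q)_d}.$$
Comparing coefficients gives $\ep_t=(u;q)_t\,\ep_0$ and $\ep_t*z^\alpha=z^\alpha\ep_{t-\chi\alpha}$. Hence, for $m\in\Gamma$ and $f\in\cO$,
\begin{equation}\label{coeff}
\ep_m*\theta(f)=\ep_0\sum_\alpha z^\alpha f^\sharp_\alpha(u)\,(u;q)_{m-\chi\alpha},
\end{equation}
where $f_\alpha^\sharp$ is obtained from $f_\alpha$ by replacing each $v_i$ with a nonzero multiple of $u_{\nu i}$. Given $m$, we always write $\lambda=q^{\nu^{-1}m}$. Then $\theta((\lambda v;q)_s)=(q^mu;q)_{\nu s}$ for $s\ge0$, and so
\begin{equation}\label{key}
\ep_m*\theta\big(z^\alpha(\lambda v;q)_s\big)=z^\alpha\ep_{m+\nu s-\chi\alpha}.
\end{equation}

Now let $P$ be a finitely generated projective module with top $m$, and let $\phi:P\to E$ be a surjection onto a finite module.

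\begin{lemma}\label{lem_scalar}
For each submodule $W'\subseteq E$,
$$(u;q)_{\tp W'}\sum_{\phi X\supseteq W'}z^{[P/X]}(v;q)_{\soc(P/X)}\,u^{[\phi X/W']}=\sum_{\phi Y=W'}z^{[P/Y]}(u;q)_{\tp Y}.$$
\end{lemma}
\begin{proof}
Fix $X$ and put $W=\phi X$. We claim that, for all $W'\subseteq W$,
$$u^{[W/W']}(u;q)_{\tp W'}=\sum_{Y\subseteq X,\ \phi Y=W'}u^{[X/Y]}(u;q)_{\tp Y}.$$
Sum each side over the $W'$ contained in a given $W''\subseteq W$. Both sums equal $u^{[W/W'']}$, by the first identity of Lemma \ref{lem_mob} for $W''$ and for $X\cap\phi^{-1}W''$. The claim follows by induction on $W''$. Therefore the left-hand side of the lemma is
$$\sum_{\phi Y=W'}z^{[P/Y]}(u;q)_{\tp Y}\sum_{X\supseteq Y}v^{[X/Y]}(v;q)_{\soc(P/X)}.$$
The rearrangement is valid in $\Q\llbracket z,u\rrbracket$, as each term has order at least $\length(P/Y)$. The inner sum is $1$ by the second identity of Lemma \ref{lem_mob}.
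\end{proof}

Define a row vector $\rho$, indexed by the submodules $W\subseteq E$, by
$$\rho(W)=\sum_{\phi X=W}(z/\lambda)^{[P/X]}(\lambda v;q)_{\soc(P/X)}.$$
Its entries lie in $\cO$. Indeed, a monomial $z^\beta u^d$ in the term of $X$ has $\beta\ge[P/X]-\soc(P/X)\ge0$. So $X\supseteq J^{k+1}P$ with $k=\sum_i\beta_i$, and only finitely many $X$ contribute to each $z^\beta$. With $M=\ker\phi$, we have
\begin{equation}\label{special}
\rho(0)|_{v=0}=(z/\lambda)^{[E]}Z(M;z/\lambda),\qquad \rho(W)|_{v=1/\lambda}=\begin{cases}1&\text{if }W=E,\\0&\text{otherwise.}\end{cases}
\end{equation}
Define two square matrices by
\begin{equation}\label{matrices}
D(W,W')=\begin{cases}u^{[W/W']}&\text{if }W\supseteq W',\\0&\text{otherwise,}\end{cases}\qquad T=\diag(\ep_{\tp W}).
\end{equation}
All products and inverses of matrices are taken with respect to $*$.

\begin{proposition}\label{prop_fe}
We have $\rho*D*T=\ep_m*\theta(\rho)$.
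\end{proposition}
\begin{proof}
In Lemma \ref{lem_scalar}, replace $(z,u)$ by $(z/\lambda,u)$ and multiply by $\ep_0$. This shows that the $W'$-entry on the left is $\sum_{\phi Y=W'}(z/\lambda)^{[P/Y]}\ep_{\tp Y}$. By (\ref{key}) and Lemma \ref{lem_top}, so is the $W'$-entry on the right.
\end{proof}

\section{Reduction formula}\label{sec_red}

Let $X_0$ be a finite colength submodule of a finitely generated module $X_1$. The \textit{interval} $\cL=[X_0,X_1]$ is the poset of modules between them. We define $D$ and $T$ on $\cL$ by (\ref{matrices}). Passing to $X_1/JX_0$ changes neither matrix, so we may assume that $X_1$ is finite whenever this is convenient.

A matrix $B$ on $\cL$, with entries in $\cA_K$, is \textit{unitriangular} if $B(W,W)=1$, and $B(W,W')=0$ unless $W\supseteq W'$. Such a matrix is a \textit{splitting} if
\begin{equation}\label{split}
B*D*T=T*\theta(B).
\end{equation}
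The $(W,W')$-entry of this equation involves only the restriction of $B$ to $[W',W]$. We call $(X_1,X_0)$ the \textit{corner}.

\begin{lemma}\label{lem_corner}
Suppose that $X_0\ne X_1$ and $\rk\tp X_1\le\rk\tp X_0$. If a unitriangular matrix $B$ is a splitting on every proper subinterval, then its corner entry can be changed to make it a splitting.
\end{lemma}
\begin{proof}
Assume that $X_1=E$ is finite, and put $m=\tp E$ and $t=\tp X_0$. Set the corner entry of $B$ to zero, and let $g=(B*D)(E,X_0)\in\cA_K$. Then $B*D*T-T*\theta(B)$ vanishes except in the corner, where it is $g\ep_t$. A new corner entry $f$ gives a splitting if and only if
\begin{equation}\label{corner}
(f+g)\,\ep_t=\ep_m*\theta(f).
\end{equation}

We first solve this in $\cO_K$. Let $\phi:P\to E$ be a projective cover, and restrict the vector $\rho$ to $\cL$. Proposition \ref{prop_fe} still holds, and $\rho(E)=1$ by Nakayama's lemma. Put $r=\rho*B^{-1}$, so that $r(E)=1$. Let $\omega$ be the row vector with $g\ep_t$ in position $X_0$ and zeros elsewhere. Then
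$$\ep_m*\theta(r)*\theta(B)=r*B*D*T=r*T*\theta(B)+\omega.$$
As $\omega*\theta(B)^{-1}=\omega$, the entry $f=r(X_0)$ satisfies (\ref{corner}).

Multiplying by an element of $\Q[\Gamma_0]$, we may assume that $f\in\cO$ and $g\in\cA$. By (\ref{coeff}), equation (\ref{corner}) says that
\begin{equation}\label{cornercoeff}
(\tilde f_\alpha+\tilde g_\alpha)\,(u;q)_t=f_\alpha^\sharp\,(u;q)_{m-\chi\alpha}\qquad\text{for all }\alpha.
\end{equation}
Give $u^d$ and $v^d$ the degree $\rk d$. Then the rational function $(u;q)_n$ has degree $\rk n$, and $\deg f_\alpha^\sharp=\deg f_\alpha$. Since $\rk\chi\alpha=0$ and $\rk m\le\rk t$, we obtain
$$\deg(\tilde f_\alpha+\tilde g_\alpha)\le\deg f_\alpha.$$
Let $N\ge0$ bound the degrees of the $\tilde g_\alpha$. Suppose that $f_\alpha$ contains a monomial $v^d$ of degree greater than $N$. Since $z^\alpha v^d=z^{\alpha-d}u^d$, the monomial $u^d$ occurs in $\tilde f_{\alpha-d}+\tilde g_{\alpha-d}$, and so $\deg f_{\alpha-d}>N$. Repeating this gives an infinite descending sequence of indices $\alpha$ with $f_\alpha\ne0$. That is impossible, because these indices are bounded below. Hence $\deg f_\alpha\le N$ for all $\alpha$.

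Next, suppose that $f_\alpha\ne0$. The left-hand side of (\ref{cornercoeff}) is then a nonzero polynomial. Comparing degrees in the single variable $u_i$ gives $(\chi\alpha)_i\le m_i+\deg_{u_i}f^\sharp_\alpha$. So $\chi\alpha$ is bounded above. As $\rk\chi\alpha=0$, it takes only finitely many values. Therefore
$$f=\sum_{k=1}^nb_k\,z^{\alpha_k}v^{d_k},$$
where the $b_k$ lie in the integral domain of series in $\Q\llbracket z\rrbracket[z^{-1}]$ supported on $\Gamma_0$. Separate the terms of (\ref{corner}) by powers of $u$ and by cosets of $\Gamma_0$. This turns (\ref{corner}) into a system of linear equations in $b_1,\ldots,b_n$, with coefficients in $\Q[\Gamma_0]$. The system has a solution in a field containing $K$, so it has one in $K$. This solves (\ref{corner}) in $\cA_K$.
\end{proof}

\begin{proposition}\label{prop_split}
Every interval has a splitting.
\end{proposition}
\begin{proof}
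Lemma \ref{lem_corner} remains true when $\rk\tp X_1>\rk\tp X_0$. To see this, use Lemma \ref{lem_rev} to transport $B$ to the reversed interval over $R^{\mathrm{op}}$, where the inequality is reversed. Correct the corner there and transport back. The restrictions to proper subintervals are unchanged, so only the corner of $B$ has changed. We may therefore choose the entries $B(W,W')$ by induction on the length of $W/W'$.
\end{proof}

A splitting turns Proposition \ref{prop_fe} into scalar equations, which we now solve. Fix $m,t\ge0$. Call $\beta\in\Gamma$ \textit{admissible} if $m-t-\chi\beta\ge0$, and in that case let $P_\beta$ be the projective module with top $m-t-\chi\beta$.

\begin{lemma}\label{lem_class}
Let $f\in\cO$ satisfy $f\ep_t=\ep_m*\theta(f)$, and write $f|_{v=1/\lambda}=\sum_\beta k_\beta z^\beta$. Then $k_\beta=0$ unless $\beta$ is admissible, and
$$f|_{v=0}=\sum_\beta k_\beta z^\beta Z(P_\beta;q^tz/\lambda).$$
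\end{lemma}
\begin{proof}
For admissible $\beta$, put
$$r_\beta=z^\beta\sum_{X\subseteq P_\beta}(q^tz/\lambda)^{[P_\beta/X]}(\lambda v;q)_{\soc(P_\beta/X)}\in z^\beta\,\Q[u]\llbracket z\rrbracket.$$
Apply Lemma \ref{lem_scalar} with $E=0$, replacing $(z,u)$ by $(q^tz/\lambda,q^tu)$. We get
$$r_\beta\,\ep_t=z^\beta\sum_X(q^tz/\lambda)^{[P_\beta/X]}\ep_{t+\tp X}.$$
By (\ref{key}) and Lemma \ref{lem_top}, this equals $\ep_m*\theta(r_\beta)$. So $r_\beta$ is a solution. It specialises to $z^\beta$ at $v=1/\lambda$, and to $z^\beta Z(P_\beta;q^tz/\lambda)$ at $v=0$.

Subtract $\sum k_\beta r_\beta$, summed over admissible $\beta$, from $f$. It now suffices to show that $f=0$ if $k_\beta=0$ for all admissible $\beta$. Suppose not, and choose $\beta$ minimal with $f_\beta\ne0$. Equation (\ref{cornercoeff}) holds with $g=0$, so $\tilde f_\alpha\ne0$ implies $f_\alpha\ne0$. If $v^d$ occurs in $f_\beta$, then $\tilde f_{\beta-d}\ne0$, and minimality forces $d=0$. So $f_\beta$ is a nonzero constant, equal to $k_\beta$. By (\ref{cornercoeff}) again, $(u;q)_{m-\chi\beta}/(u;q)_t$ is a polynomial. Hence $\beta$ is admissible, a contradiction.
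\end{proof}

\begin{theorem}\label{thm_main}
Let $R$ be regular of dimension two, and let $M$ be a finite colength submodule of a finitely generated projective module $P$. Then there is a finite sum
$$z^{[P/M]}Z(M;z)=Z(P;z)+\sum_kc_k(z)\,Z(P_k;q^{n_k}z),$$
where
\begin{itemize}
\item each $P_k$ is a finitely generated projective module, possibly zero, with $\rk P_k<\rk P$;
\item each $n_k\in\Gamma$ satisfies $\rk P_k+\rk n_k=\rk P$;
\item each $c_k$ is a Laurent polynomial in $z$ divided by a nonzero element of $\Q[\Gamma_0]$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $E=P/M$, and form $\rho$ from the quotient map. Take a splitting $B$ of $[0,E]$. Its inverse $C$ satisfies
$$D*T*\theta(C)=C*T,$$
and this is a separate condition on each column of $C$. By Lemma \ref{lem_mob}, the column of ones satisfies the condition on the column indexed by $0$. So we may assume that $C(W,0)=1$ for all $W$.

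Put $r=\rho*C$. By Proposition \ref{prop_fe}, $r*T=\ep_m*\theta(r)$. Thus each $r(W)$ satisfies the equation of Lemma \ref{lem_class}, with $t=\tp W$. By (\ref{rightmult}) and (\ref{special}),
$$r(W)|_{v=1/\lambda}=C(E,W)|_{v=1/\lambda}.$$
Choose a nonzero $p\in\Q[\Gamma_0]$ that clears the denominators of $C$. Then $p\,r(W)$ lies in $\cO$, and its value at $v=1/\lambda$ is a Laurent polynomial. By Lemma \ref{lem_class}, $r(W)|_{v=0}$ is a finite $K$-linear combination of the series $z^\beta Z(P_\beta;q^tz/\lambda)$. Here $\rk P_\beta=\rk P-\rk t$.

Finally, $\rho=r*B$, so (\ref{special}) gives
\begin{equation}\label{final}
(z/\lambda)^{[E]}Z(M;z/\lambda)=\sum_{W\subseteq E}r(W)|_{v=0}*B(W,0)|_{v=0}.
\end{equation}
Since $r(0)=\sum_W\rho(W)$, the term $W=0$ is $Z(P;z/\lambda)$. In every other term, $\rk t>0$. The factor $B(W,0)|_{v=0}$ is a finite $K$-linear combination of monomials $z^{\beta'}$. By (\ref{rightmult}), each of these changes the argument $q^tz/\lambda$ into $q^nz/\lambda$, where $n=t-\chi\beta'$ and $\rk n=\rk t$. Replacing $z$ by $\lambda z$ completes the proof.
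\end{proof}

The coefficients $c_k$ are found by solving the linear equations (\ref{corner}). So the only information that they use about $M$ is the finite poset of submodules of $P/M$, labelled by classes and tops. For the rings of Example \ref{ex_rump}, each $Z(P_k;z)$ is given by the proliferation formula. In general, it is given by Theorem \ref{thm_all}.

\begin{corollary}
If $P$ has the least possible rank among nonzero projective modules, then $z^{[P/M]}Z(M;z)-Z(P;z)$ is a rational function for every finite colength submodule $M$.
\end{corollary}

\section{Local rings}\label{sec_local}

In this section, $R$ is local with $R/J\simeq\mathbb F_q$. It need not be commutative. Then $\Gamma=\Z$, and condition (b) forces $\chi=0$. So $*$ is the ordinary product, and $\theta$ is the substitution $u\mapsto zu$.

For $P=R^r$ and $E=0$, Proposition \ref{prop_fe} reads $\rho(z,u)=(u;q)_r\,\rho(z,zu)$. Iterating this and using (\ref{special}), we recover the known formula \cite[Corollary~4.2]{Lyn23} for $Z(R^r;z)$. It gives
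\begin{equation}\label{free}
Z(R^{r-j};q^jz)=\prod_{n=1}^\infty\prod_{i=1}^{r-j}(1-q^{-i}y^n)^{-1},\qquad\text{where }y=q^rz.
\end{equation}

\begin{theorem}\label{thm_local}
Let $M\subseteq R^r$ have colength $\ell$, and put $y=q^rz$. Then
$$z^\ell Z(M;z)=\sum_{j=0}^rc_j(y)\prod_{n=1}^\infty\prod_{i=1}^{r-j}(1-q^{-i}y^n)^{-1},$$
where $c_0=1$ and each $c_j$ lies in $\Q[y^{\pm1},(1-y^n)^{-1}:1\le n<\ell]$.
\end{theorem}
\begin{proof}
Let $E=R^r/M$ and $\Lambda=\Q[z^{\pm1},(1-z^n)^{-1}:1\le n<\ell]$. We show by induction that the entries $B(W,W')$ of a splitting can be chosen in $\Lambda[u]$, with degree at most $\length(W/W')$ in $u$. Put $a=\tp W$ and $t=\tp W'$. Equation (\ref{corner}) becomes
$$(u;q)_t\,f(u)-(u;q)_a\,f(zu)=-(u;q)_t\,g(u).$$
By induction, $g\in u\Lambda[u]$ has degree at most $\length(W/W')$. We already know that a solution $f\in\Q(z)[u]$ exists.

If $a\ne t$, then the operator on the left takes $u^n$ to a polynomial of degree $n+\max(a,t)$ whose leading coefficient is a unit in $\Lambda$. Solving from the top down gives $f\in\Lambda[u]$ and $\deg f\le\deg g$. If $a=t$, then $W'\ne0$, so $\deg g<\ell$. Writing $g=\sum g_nu^n$, we take $f=-\sum g_nu^n/(1-z^n)$.

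The entries of $C=B^{-1}$ also lie in $\Lambda[u]$. Replacing one column of $C$ by ones preserves this property for both matrices. By Lemma \ref{lem_class}, the term of $W$ in (\ref{final}) vanishes if $j=\tp W$ exceeds $r$. Otherwise, it equals
$$C(E,W)|_{u=q^{-r}z}\;B(W,0)|_{u=0}\;Z(R^{r-j};q^{j-r}z).$$
Now replace $z$ by $y$ and use (\ref{free}).
\end{proof}

\begin{corollary}\label{cor_boundary}
If $M\subseteq R^r$ has finite colength and $r\ge1$, then $\zeta(M;s)$ has abscissa of convergence $r$, and the line $\mathrm{Re}(s)=r$ is its natural boundary.
\end{corollary}
\begin{proof}
Let $F_j(y)$ be the product (\ref{free}). By Theorem \ref{thm_local}, $Z(M;z)$ converges for $|y|<1$. We have
$$\log F_j(y)=\sum_{k=1}^\infty\frac1k\,\frac{y^k}{1-y^k}\sum_{i=1}^{r-j}q^{-ik}.$$
Let $\xi$ be a root of unity of order $h$. By dominated convergence,
\begin{equation}\label{growth}
\lim_{x\to1^-}(1-x)\log|F_j(x\xi)|=\sum_{h\mid k}\frac1{k^2}\sum_{i=1}^{r-j}q^{-ik}.
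\end{equation}
This is strictly decreasing in $j$, and it is positive for $j=0$. As the $c_j$ are rational and $c_0=1$, the term $j=0$ dominates, and $|Z(M;z)|\to\infty$ as $y\to\xi$ radially. So every root of unity is a singularity.
\end{proof}

\begin{example}\label{ex_local}
For $M=J\oplus R^{r-1}$, the module $E$ is simple and $B(E,0)=-1$. Hence
$$z\,Z(M;z)=Z(R^r;z)-Z(R^{r-1};qz).$$
By (\ref{growth}), the quotient $Z(M;z)/Z(R^r;z)$ is not rational: it differs from $z^{-1}$ by a nonzero function that decays exponentially as $y\to1$. For a commutative ring $R$ and $r\ge2$, solving (\ref{corner}) for $E=R/J^2$ gives
\begin{align*}
z^3Z(J^2\oplus R^{r-1};z)=Z(R^r;z)&-\Big(1-q^{r-2}z+\frac{(1+q^{-1})z}{1-q^rz}\Big)Z(R^{r-1};qz)\\
&+q^{-1}(1-q^{r-1})\,z\,Z(R^{r-2};q^2z).
\end{align*}
\end{example}

\section{Arbitrary modules}\label{sec_all}

We return to a general ring $R$ that is regular of dimension two. Let $P_1\to P_0\to M\to0$ be a presentation by finitely generated projective modules. The Auslander transpose $N$ is the cokernel of $\Hom(P_0,R)\to\Hom(P_1,R)$. Put
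$$E=N^\vee,\qquad m=\tp P_0-\tp P_1,\qquad y=q^mz.$$
The module $E$ may now be infinite. Its finite submodules are the duals of the finite quotients of $N$. If $P_1\to P_0$ is injective, then $N=\Ext^1(M,R)$, which has dimension at most one when $R$ is commutative and Noetherian. Define
$$G(E,m;z)=\sum_{E_\bullet,\,c_\bullet}\ \prod_{a\ge1}\frac{q^{\tp E_a\cdot(c_{a-1}-c_a)}}{(q;q)_{c_{a-1}-c_a}}\ \Big(\cdots*y^{\nu^2([E_3]+c_3)}*y^{\nu([E_2]+c_2)}*y^{[E_1]+c_1}*z^{\nu^{-1}c_0}\Big).$$
The sum is over chains $E_1\supseteq E_2\supseteq\cdots$ of finite submodules of $E$ and sequences $c_0\ge c_1\ge\cdots$ in $\Gamma$, both eventually zero. It converges in $\Q\llbracket z\rrbracket$ and has constant term $1$.

\begin{theorem}\label{thm_all}
For every finitely presented module $M$,
$$Z(M;z)=G(0,0;y)^{-1}*G(E,m;z),$$
where the inverse is taken with respect to $*$. If $R$ is local, this reads
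$$Z(M;z)=\prod_{a\ge0}(zy^a;q)_m^{-1}\ \sum_{E_\bullet}\ \prod_{a\ge1}y^{\length(E_a)}(zy^{a-1};q)_{\tp E_a}.$$
\end{theorem}
\begin{proof}
For finite $A$, the map $\Hom(P_0,A)\to\Hom(P_1,A)$ has kernel $\Hom(M,A)$ and cokernel $N\otimes A$. Hence
$$|\Hom(M,A)|=q^{m\cdot[A]}\,|\Hom(A,E)|.$$
For finite $L,A,U$, let $g^L_{UA}$ be the number of submodules of $L$ isomorphic to $A$ with quotient isomorphic to $U$. Riedtmann's formula \cite{Rie} gives the first equality below, and (\ref{serre}) gives the second:
\begin{equation}\label{ried}
\sum_L\frac{g^L_{UA}}{|\Aut L|}=\frac{|\Ext^1(U,A)|}{|\Hom(U,A)|\,|\Aut A|\,|\Aut U|}=\frac{|\Hom(A,\nu U)|}{\langle U,A\rangle\,|\Aut A|\,|\Aut U|}.
\end{equation}
Here and below, sums over $L$ and $A$ run over isomorphism classes of finite modules. Put
$$H(V)=\sum_A\frac{|\Hom(A,V)|}{|\Aut A|}\,y^{[A]}.$$

The series $Z(M;z)$ counts surjections $M\to L$ with weight $z^{[L]}/|\Aut L|$. By M\"obius inversion, the number of surjections is $\sum_{A'\subseteq L}\mu(A',L)|\Hom(M,A')|$. Only semisimple quotients $U=L/A'$ contribute, and for these $\mu(A',L)/|\Aut U|=1/(q;q)_{[U]}$. So (\ref{ried}) gives
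\begin{equation}\label{stepone}
Z(M;z)=\sum_{U\text{ semisimple}}\frac{H(E\oplus\nu U)*z^{[U]}}{(q;q)_{[U]}}.
\end{equation}
Next, sort the maps $L\to V$ by their image $V_1$ and their kernel. By (\ref{ried}), $H(V)=\sum_{V_1}H(\nu V_1)*y^{[V_1]}$. Iterating, we obtain
\begin{equation}\label{steptwo}
H(V)=H(0)*\sum_{V_\bullet}\big(\cdots*y^{\nu[V_2]}*y^{[V_1]}\big),
\end{equation}
summed over chains $V_1\supseteq V_2\supseteq\cdots$ of finite submodules of $V$ that are eventually zero.

Take $V=E\oplus U_0$, where $U_0=\nu U$ has class $c_0$. A submodule $V_a$ corresponds to its projection $E_a\subseteq E$, its intersection $U_a=V_a\cap U_0$, and a map $\phi_a:E_a\to U_0/U_a$. Put $E_0=E$ and $\phi_0=0$. The $V_a$ form a chain if and only if the $E_a$ and the $U_a$ do, and each $\phi_a$ lifts $\phi_{a-1}|_{E_a}$. As $U_0$ is semisimple, there are $|\Hom(E_a,U_{a-1}/U_a)|$ such lifts. The number of chains $U_\bullet$ with classes $c_\bullet$ is $(q;q)_{c_0}/\prod_a(q;q)_{c_{a-1}-c_a}$. Therefore (\ref{stepone}) and (\ref{steptwo}) give
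$$Z(M;z)=H(0)*G(E,m;z).$$
The zero presentation of $M=0$, followed by the substitution $z\mapsto y$, shows that $H(0)*G(0,0;y)=1$. This proves the first formula.

If $R$ is local, sum over each difference $c_{a-1}-c_a$ separately. We get
$$G(E,m;z)=\sum_{E_\bullet}\prod_{a\ge1}y^{\length(E_a)}\ep_{\tp E_a}(zy^{a-1}),\qquad G(0,0;y)=\prod_{a\ge1}\ep_m(zy^{a-1}).$$
The second formula follows from $\ep_t=(u;q)_t\,\ep_0$.
\end{proof}

\begin{example}\label{ex_torsion}
Let $R$ be one of Lustig's commutative regular local rings, let $x\in J\setminus J^2$, and let $M=R\oplus R/(x)$. We may take $m=1$ and $N=R/(x)$. So $E$ has one submodule of each length, and these are cyclic. The chains $E_\bullet$ correspond to partitions, and those with exactly $k$ parts contribute $y^k(z;y)_k/(y;y)_k$. Summing by Cauchy's $q$-binomial series \cite[Theorem~2.1]{And}, we find that
$$Z(M;z)=\frac1{1-z}\prod_{n=1}^\infty(1-y^n)^{-1},\qquad y=qz.$$
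Thus $(1-y)\log Z(M;z)\to\sum_kk^{-2}$ as $y\to1^-$. For $Z(R;z)$, the corresponding limit is $\sum_kq^{-k}k^{-2}$, by (\ref{growth}). So $Z(M;z)$ is not of the form $c_0Z(R;z)+c_1$ with $c_0,c_1$ rational. Hence the reduction formula fails for this module of rank one.
\end{example}

\appendix

\section{Reversing an interval}\label{app}

We prove the lemma used in Proposition \ref{prop_split}.

\begin{lemma}\label{lem_rev}
Let $\cL$ be an interval over $R$. Then there is an interval $\cL'$ over $R^{\mathrm{op}}$ and an order-reversing bijection $W\mapsto W^*$ from $\cL$ to $\cL'$ such that $\rk\tp W^*-\rk\tp W$ is constant. Moreover, there is a bijection between the unitriangular matrices $B'$ on $\cL'$ and $B$ on $\cL$ with the following property. On corresponding subintervals, the restrictions of $B'$ and $B$ determine each other, and one is a splitting if and only if the other is.
\end{lemma}
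\begin{proof}
Identify the Grothendieck groups of $R$ and $R^{\mathrm{op}}$ by $A\mapsto A^\vee$, and use primes for objects attached to $R^{\mathrm{op}}$. Then $\langle\alpha,\beta\rangle'=\langle\beta,\alpha\rangle$, $\nu'=\nu^{-1}$ and $\chi'=\nu^{-1}\chi$. We may use the same function $\rk$ for both rings.

Assume that $\cL=[X_0,E]$ with $E$ finite. Choose a surjection $Q\to E^\vee$ from a finitely generated projective right module, and put $n=\tp Q$. Let $W^*$ be the kernel of $Q\to W^\vee$, and let $\cL'=[E^*,X_0^*]$. Writing $w=[W]$, Lemma \ref{lem_top} gives
\begin{equation}\label{dualtop}
\tp W^*=n+\nu^{-1}(\tp W-\chi w).
\end{equation}
This proves the first assertion.

The monomials $v^eu^d$, with $d,e\in\Gamma$ and $d+e\ge0$, form a basis of $\cA$. They multiply by the rule $v^eu^d*v^{e_1}u^{d_1}=\langle e_1,d\rangle\,v^{e+e_1}u^{d+d_1}$. Therefore
$$\iota(v^eu^d)=q^{-n\cdot(d+\nu^{-1}e)}\,v^du^e$$
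defines an anti-isomorphism $\cA'\to\cA$. It takes $z^\alpha$ to a multiple of $z^{-\alpha}$, and it satisfies $\theta\iota\theta'=\iota$, as one checks on the generators $z^\alpha$ and $v^d$. It extends to $\Q[z^{\pm1}]\llbracket u\rrbracket_K$, which contains all the entries of (\ref{split}). Also, $\theta\iota(u^d)=q^{-n\cdot d}u^{\nu d}$. By (\ref{dualtop}), $\theta\iota$ takes $\ep_{\tp W^*}$ to $\ep_{\tp W-\chi w}$.

Given $B'$, put $Y(W,W_1)=\iota(B'(W_1^*,W^*))$. Apply $\theta\iota$ to the equation $B'*D'*T'=T'*\theta'(B')$ and transpose. The result is
\begin{equation}\label{transposed}
T''*D''*\theta(Y)=Y*T'',
\end{equation}
where $T''=\diag(\ep_{\tp W-\chi w})$, and $D''(W,W_1)=q^{-n\cdot d}u^{\nu d}$ for $W\supseteq W_1$ and $d=[W/W_1]$.

Let $\Delta=\diag(q^{n\cdot w}\langle w,w\rangle^{-1}z^w)$. Then $\theta(\Delta)=\Delta$ and $T*\Delta=\Delta*T''$. We also have $\theta(D)*\Delta=\Delta*D''$. Indeed, with $w_1=w-d$, the $(W,W_1)$-entry on the left is
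$$\frac{q^{n\cdot w_1}}{\langle w_1,w_1\rangle}\,u^{\nu d}*z^d*z^{w_1}=\frac{q^{n\cdot w_1}}{\langle w_1,w_1\rangle\langle w_1,d\rangle\langle d,w\rangle}\,z^wu^{\nu d}=\frac{q^{n\cdot w_1}}{\langle w,w\rangle}\,z^wu^{\nu d},$$
and this is the entry on the right. Put $C=D*\Delta*Y*\Delta^{-1}$. Conjugating (\ref{transposed}) by $\Delta$ turns it into
$$T*\theta(C)=D^{-1}*C*T,$$
which is equation (\ref{split}) for $B=C^{-1}$. Every step from $B'$ to $B$ is reversible and commutes with restriction to subintervals.
\end{proof}

\begin{thebibliography}{Moz19}
\bibitem[And76]{And} G. E. Andrews, \emph{The theory of partitions}, Addison-Wesley, 1976.
\bibitem[BR80]{BR80} C. J. Bushnell and I. Reiner, Zeta functions of arithmetic orders and Solomon's conjectures, \emph{Math. Z.} 173 (1980).
\bibitem[BR87]{BR87} C. J. Bushnell and I. Reiner, Zeta functions and composition factors for arithmetic orders, \emph{Math. Z.} 194 (1987).
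\bibitem[BSV17]{BSV} T. Bozec, O. Schiffmann and E. Vasserot, On the number of points of nilpotent quiver varieties over finite fields, arXiv:1701.01797.
\bibitem[CL24]{CL} D. Chan and S. B. Lynch, Zeta functions of orders on surfaces, arXiv:2410.16832.
\bibitem[Hau10]{Hau} T. Hausel, Kac's conjecture from Nakajima quiver varieties, \emph{Invent. Math.} 181 (2010).
\bibitem[HJ23]{HJ} Y. Huang and R. Jiang, Motivic Coh and Quot zeta functions of singular curves, arXiv:2312.12528.
\bibitem[Lus56]{Lus} G. Lustig, \"Uber die Zetafunktion einer arithmetischen Mannigfaltigkeit, \emph{Math. Nachr.} 14 (1956).
\bibitem[Lyn23]{Lyn23} S. B. Lynch, Bushnell-Reiner zeta functions over two-dimensional semilocal rings, arXiv:2310.15545.
\bibitem[Lyn26]{Lyn26} S. B. Lynch, Solomon zeta functions over arithmetic orders, arXiv:2607.12302.
\bibitem[Moz06]{Moz06} S. Mozgovoy, Fermionic forms and quiver varieties, arXiv:math/0610084.
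\bibitem[Moz19]{Moz19} S. Mozgovoy, Motivic classes of Quot-schemes on surfaces, arXiv:1911.07561.
\bibitem[Rei03]{Rei} M. Reineke, The Harder-Narasimhan system in quantum groups and cohomology of quiver moduli, \emph{Invent. Math.} 152 (2003).
\bibitem[Rie94]{Rie} C. Riedtmann, Lie algebras generated by indecomposables, \emph{J. Algebra} 170 (1994).
\bibitem[Rot64]{Rot} G.-C. Rota, On the foundations of combinatorial theory I. Theory of M\"obius functions, \emph{Z. Wahrscheinlichkeitstheorie} 2 (1964).
\bibitem[Rum01]{Rum} W. Rump, Non-commutative regular rings, \emph{J. Algebra} 243 (2001).
\bibitem[Sol77]{Sol77} L. Solomon, Zeta functions and integral representation theory, \emph{Adv. Math.} 26 (1977).
\bibitem[Sol79]{Sol79} L. Solomon, Partially ordered sets with colors, \emph{Proc. Sympos. Pure Math.} 34 (1979).
\end{thebibliography}

\end{document}
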